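\documentclass{article}
\usepackage[tbtags]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\db}{\partial_{\bar z}}
\DeclareMathOperator{\sbh}{sbh}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Meas}{Meas}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Zero sets of holomorphic functions and affine balayage.\\
A direct proof of the converse theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
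\maketitle

\begin{abstract}
Let $M$ be a subharmonic function on a plane domain $D$ with non-polar
boundary. B.\,N.~Khabibullin and F.\,B.~Khabibullin used integral
inequalities for test functions to characterize the measures dominated by
the Riesz measure of some subharmonic $u\leq M$. They deduced nearly matching
necessary and sufficient conditions for a sequence to lie in the zero set of a
holomorphic function $f\neq0$ with $|f|\leq\exp M$. We give a short
self-contained proof of both results. One application of the algebraic
Hahn--Banach theorem produces the difference $M-u$ as a positive
distribution, and Jensen measures are not needed. The proof also removes the
continuity assumption on $M$ and the term $(1+\e)\ln(1+|z|)$ in the bound
for $\ln|f|$.
\end{abstract}

\section{Introduction}

Our aim is a direct proof of the main results of \cite{KK}, its Theorems 1
and 2, together with its more general Theorem 3. We keep their numbering. The
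supplementary variants with Green functions and analytic discs
\cite[\S\S\,3, 4]{KK} are not considered here.

In \cite{KK}, necessity is quoted from the main theorem of \cite{KR}.
Sufficiency is reduced to the minorant theorem \cite[Theorem 6]{Kh07} through
the duality between Jensen measures and Jensen potentials and the extended
Poisson--Jensen formula \cite{Kh03}. The passage to holomorphic functions is
made case by case, from \cite{KB} and related papers. The subharmonic criterion
was later carried over to $\RR^d$, again for continuous majorants
\cite[Criterium~1]{KM}. We use none of these results. Apart from basic real and
functional analysis, we need only the textbook facts listed in
Subsection~\ref{not}. The origins of the ideas are indicated in
Remarks~\ref{rHB} and~\ref{rL2}.

\subsection{Notation, conventions, standard facts}\label{not}

Unless stated otherwise, $D$ is a non-empty domain in $\CC$. Its boundary
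$\partial D$ is taken in $\CC_\infty:=\CC\cup\{\infty\}$. We write $D(z,r)$ for
an open disc, $\lambda$ for area measure, and $\one_B$ for the indicator of a
set $B$. The class $\sbh_*(D)$ consists of the subharmonic functions
$u\not\equiv-\infty$, the class $\Hol_*(D)$ of the holomorphic functions
$f\not\equiv0$, and $\Meas^+(D)$ of the positive Radon measures on $D$. A
{\it charge\/} is a real Radon measure. Functions in $C_c^\infty(D)$ are real
unless stated otherwise. Derivatives are distributional, and
\[
L:=\frac1{2\pi}\Delta,\qquad \nu_u:=Lu .
\]
Thus $\nu_u$ is the {\it Riesz measure\/} of $u\in\sbh_*(D)$, or the
{\it Riesz charge\/} of a {\it $\delta$-subharmonic\/} function $u$, that is,
of a difference of two functions from $\sbh_*(D)$.

Sequences ${\sf Z}=\{{\sf z}_k\}\subset D$ may have repetitions but have no
limit points in $D$. Their counting measures are
$n_{\sf Z}:=\sum_k\delta_{{\sf z}_k}$. For $f\in\Hol_*(D)$ the notation
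$f({\sf Z})=0$ takes multiplicities into account, so it means
$\nu_{\ln|f|}\geq n_{\sf Z}$.

Let $\alpha_\delta(z):=\delta^{-2}\alpha(z/\delta)$, where
$0\leq\alpha\in C_c^\infty(D(0,1))$ is radial and has integral $1$. Besides the
maximum principle, we use the following facts; see \cite[Chapters 2--4]{Rans}
and \cite[\S\S\,2.1, 4.1, 4.4]{H}.
\begin{enumerate}
\item[(F1)] A positive linear functional on $C_c^\infty(D)$ is given by a
measure from $\Meas^+(D)$. A real distribution $T$ with $LT\geq0$ is given by a
function from $\sbh_*(D)$. A distribution $T$ with $\db T=0$ is given by a
holomorphic function.
\item[(F2)] If $u$ is subharmonic and locally integrable, the convolutions
$u*\alpha_\delta$ are smooth and subharmonic where defined, and decrease to $u$
as $\delta\downarrow0$. The averages of $u$ over $D(z,\delta)$ also decrease to
$u(z)$.
\item[(F3)] On a disc $B\Subset D$, each $u\in\sbh_*(D)$ is the sum of a
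harmonic function and $\int_B\ln|z-\zeta|\dd\nu_u(\zeta)$. In particular,
$\nabla u$ is locally integrable.
\item[(F4)] Each compact subset of $D$ lies in a smoothly bounded domain
$G\Subset D$, and the Dirichlet problem is solvable in such domains. If
$\partial D$ is non-polar and $a\in D$, there is a Green function
$g=g_D(\cdot,a)>0$, and $g(z)+\ln|z-a|$ extends harmonically to $D$.
\end{enumerate}

\subsection{Main results}

Throughout, $S$ denotes a set such that
\begin{equation}\label{S}
S\subset D\ \text{ is compact},\qquad \Int S\neq\varnothing .
\end{equation}
For $b>0$, the class $\sbh_0^+(D\setminus S;\leq b)$ of {\it test functions\/}
consists of the subharmonic functions $v\colon D\setminus S\to[0,b]$ that tend
to $0$ at each point of $\partial D$. Those that vanish outside a compact
subset of $D$ form the subclass $\sbh_{00}^+(D\setminus S;\leq b)$.

\begin{definition}[{\cite[Definition 1]{KK}}]
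Let $F$ be a class of functions on $D\setminus S$, and let $\nu,\mu$ be charges
on $D$. Then $\mu$ is an {\it affine balayage of $\nu$ outside $S$ with respect
to $F$\/} if, with a constant $C\in\RR$ independent of $v$,
\begin{equation}\label{bal}
\int_{D\setminus S}v\dd\nu\leq\int_{D\setminus S}v\dd\mu+C
\qquad\text{for all }v\in F.
\end{equation}
\end{definition}

\begin{theorem}[subharmonic criterion]\label{th1}
Suppose that $\partial D$ is non-polar. For $M\in\sbh_*(D)$,
$\nu\in\Meas^+(D)$ and $b>0$, the following are equivalent.
\begin{enumerate}
\item[\bf s1.] Some $u\in\sbh_*(D)$ satisfies $\nu_u\geq\nu$ and $u\leq M$ on $D$.
\item[\bf s2.] For every $S$ as in \eqref{S}, the measure $\nu_M$ is an affine
balayage of $\nu$ outside $S$ with respect to $\sbh_0^+(D\setminus S;\leq b)$.
\item[\bf s3.] For some $S$ as in \eqref{S}, the measure $\nu_M$ is an affine
balayage of $\nu$ outside $S$ with respect to
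$\sbh_{00}^+(D\setminus S;\leq b)\cap C^\infty(D\setminus S)$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1]{KK} without the hypothesis $M\in C(D)$. The
implication {\bf s2}$\,\Rightarrow\,${\bf s3} holds because the class of test
functions becomes smaller. We prove {\bf s1}$\,\Rightarrow\,${\bf s2} for every
domain $D\subset\CC$.
\end{remark}

\subsubsection{The lifting of $M$}
Let $r$ be any function on $D$ with $0<r(z)<\dist(z,\partial D)$. For a locally
integrable $M$ put
\begin{equation}\label{lift}
M^{*r}(z):=\frac1{\pi r(z)^2}\int_{D(z,r(z))}M\dd\lambda,
\qquad M^\uparrow(z):=M^{*r}(z)+\ln\frac1{r(z)} .
\end{equation}

\begin{theorem}[holomorphic version]\label{th2}
Let $M\in\sbh_*(D)$, let ${\sf Z}$ be a sequence in $D$, and let $b>0$. Then
{\bf h1}$\,\Rightarrow\,${\bf h2}$\,\Rightarrow\,${\bf h3} for the following
statements.
\begin{enumerate}
\item[\bf h1.] Some $f\in\Hol_*(D)$ satisfies $f({\sf Z})=0$ and
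$|f|\leq\exp M$ on $D$.
\item[\bf h2.] Statement {\bf s2} holds for $\nu=n_{\sf Z}$.
\item[\bf h3.] Statement {\bf s3} holds for $\nu=n_{\sf Z}$.
\end{enumerate}
If $\partial D$ is non-polar and {\bf h3} holds, then there is $f\in\Hol_*(D)$
with $f({\sf Z})=0$ such that $|f|\leq\exp M^\uparrow$ on $D$ for all choices
of $r$ in \eqref{lift} simultaneously.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2]{KK}. In the converse part of that theorem, $M$
and $r\leq1$ are continuous, and the lifting \eqref{lift} is used when $D$ is
simply connected or has an exterior point. For other domains the term
$(1+\e)\ln(1+|z|)\geq0$ is added to it.

A third lifting, $M^{*r}$ with $r(z)=(1+|z|)^{-P}$, is defined in \cite{KK} for
$D=\CC$. The hypothesis that $\partial D$ is non-polar excludes this case, both
there and here, and it has to be excluded. Indeed, for $D=\CC$, $M=0$ and
${\sf Z}=\{0\}$, statement {\bf h2} holds with $C=b$, while a bounded entire
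function with a zero vanishes identically.
\end{remark}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

\subsection{Proof of the implications s1$\,\Rightarrow\,$s2 and
h1$\,\Rightarrow\,$h2}

Let $u$ be as in {\bf s1}, so that $p:=M-u\geq0$ almost everywhere. Take a
smooth $\chi\colon D\to[0,1]$ equal to $0$ near $S$ and to $1$ outside a
compact set $K\subset D$. By the product rule,
\begin{equation}\label{prod}
L(\chi p)=\chi\,(\nu_M-\nu_u)+H,\qquad
H:=\tfrac1\pi\nabla\chi\cdot\nabla p+p\,L\chi .
\end{equation}
The function $H$ vanishes outside $K$, so $H\in L^1(D)$ by (F3).

Let $v\in\sbh_0^+(D\setminus S;\leq b)$ and $\e>0$. Extend
$v_\e:=\max\{v-\e,0\}$ by zero to $\CC$. It has compact support in $D$ and is
subharmonic on $\CC\setminus S$. Hence for small $\delta$ the function
$\varphi:=v_\e*\alpha_\delta$ belongs to $C_c^\infty(D)$, with
$0\leq\varphi\leq b$ and $\chi L\varphi\geq0$. Since $\nu_u\geq\nu$,
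\[
0\leq\int\chi p\,L\varphi\dd\lambda
\overset{\eqref{prod}}{\leq}
\int\chi\varphi\dd\nu_M-\int\chi\varphi\dd\nu+b\|H\|_{L^1}.
\]
Move the integral against $\nu$ to the left. Let $\delta\downarrow0$, using
(F2) and dominated convergence, and then $\e\downarrow0$, using monotone
convergence. This gives
\[
\int_{D\setminus S}\chi v\dd\nu\leq\int_{D\setminus S}v\dd\nu_M+b\|H\|_{L^1}.
\]
Adding $\int_{D\setminus S}(1-\chi)v\dd\nu\leq b\,\nu(K)$, we obtain {\bf s2}
with $C=b\bigl(\|H\|_{L^1}+\nu(K)\bigr)$. The choice $u=\ln|f|$,
$\nu=n_{\sf Z}$ gives {\bf h1}$\,\Rightarrow\,${\bf h2}. \qed

\subsection{Proof of the implication s3$\,\Rightarrow\,$s1}

The argument does not use the sign of $\nu_M$. We therefore prove the following
statement, which contains \cite[Theorem 3]{KK}.

\begin{theorem}\label{th3}
Let $D\subset\CC_\infty$ be a domain with non-polar boundary, $M$ a
$\delta$-subharmonic function on $D$, $\nu\in\Meas^+(D)$, $b>0$, and $S$ a set
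as in \eqref{S}. Suppose that the charge $\sigma:=\nu_M-\nu$ satisfies, for
some $C\in\RR$,
\begin{equation}\label{hyp}
\int_{D\setminus S}v\dd\sigma\geq-C\qquad\text{for all }
v\in\sbh_{00}^+(D\setminus S;\leq b)\cap C^\infty(D\setminus S).
\end{equation}
Then there is $u\in\sbh_*(D)$ with $\nu_u\geq\nu$ and $u\leq M$ almost
everywhere. Consequently, $u\leq M^{*r}$ on $D\cap\CC$ for every $r$, and
$u\leq M$ everywhere on $D$ if $M$ is subharmonic or continuous.
\end{theorem}

We need one auxiliary function, which will serve again in
Subsection~\ref{hol}.

\begin{lemma}\label{lpsi}
Let $D\subset\CC$ have non-polar boundary, and let $a\in D$. For every
sufficiently small disc $B$ centred at $a$ there are $\psi\in C^\infty(D)$ and
$N>0$ such that
\begin{equation}\label{psi}
0\leq\psi\leq N,\qquad L\psi\geq\one_B\qquad\text{on }D.
\end{equation}
\end{lemma}

\begin{proof}
By (F4), $e^{-2g}=|z-a|^2e^{2h}<1$ with $h$ harmonic on $D$. This function is
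smooth. Its Laplacian equals $4e^{-2g}|\nabla g|^2\geq0$ away from $a$ and
$4e^{2h(a)}>0$ at $a$. Take $\psi:=Ne^{-2g}$ with $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
If $u\leq M$ almost everywhere, then $u\leq u^{*r}\leq M^{*r}$. For subharmonic
or continuous $M$, letting $r\to0$ gives $u\leq M$ everywhere (at $\infty$, use
the coordinate $1/z$). So only the first assertion needs proof. That assertion
and the hypotheses are invariant under M\"obius maps. Sending a boundary point
to $\infty$, we may assume that $D\subset\CC$.

We shall find a positive distribution $P$ with $LP\leq\sigma$ and take
$u=M-P$. Fix a disc $B=D(a,2\rho)\Subset\Int S$ and $\psi,N$ as in \eqref{psi},
and set
\[
A:=N\bigl(C/b+|\sigma|(S)\bigr).
\]
Call a pair $(\varphi,t)$ {\it admissible for\/} $\xi\in C_c^\infty(D)$ if
\begin{equation}\label{adm}
0\leq\varphi\in C_c^\infty(D),\qquad t\in[0,+\infty),\qquad
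L\varphi+t\one_B\geq\xi\ \text{ on }D,
\end{equation}
and define
\begin{equation}\label{q}
q(\xi):=\inf\Bigl\{\int\varphi\dd\sigma+At\colon
(\varphi,t)\text{ is admissible for }\xi\Bigr\}.
\end{equation}

\smallskip
{\it Step 1: every $\xi$ has an admissible pair.}
Take a smoothly bounded domain $G\Subset D$ containing $\supp\xi\cup\clos B$,
and put $E:=\clos D(a,\rho)$. Let $\omega\in C(\CC)$ be equal to $1$ on $E$,
equal to $0$ outside $G$, and harmonic in the domain $G\setminus E$. In that
domain $\omega$ is non-constant, so $\Delta(\omega^2)=2|\nabla\omega|^2>0$
except at isolated points. At points outside $G$ the function $\omega^2$
vanishes and so satisfies the sub-mean inequality. Thus $\omega^2$ is
subharmonic on $\CC\setminus E$.

It follows that, for small $\delta<\rho$, the function
$\varphi_0:=\omega^2*\alpha_\delta\geq0$ lies in $C_c^\infty(D)$, with
$L\varphi_0\geq0$ outside $B$ and $L\varphi_0>0$ on the compact set
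$\supp\xi\setminus B$. A large multiple $\varphi$ of $\varphi_0$ satisfies
$L\varphi\geq\xi$ outside $B$. A large $t$ then gives \eqref{adm} on $B$ as
well.

\smallskip
{\it Step 2: $q(0)=0$.}
The pair $(0,0)$ shows that $q(0)\leq0$. Let $(\varphi,t)$ be any pair
admissible for $0$. By \eqref{psi} and \eqref{adm}, the function
$\varphi+t\psi$ is subharmonic on $D$, and it is at most $Nt$ outside the
compact set $\supp\varphi$. The maximum principle gives
$0\leq\varphi\leq Nt$. If $t=0$, then $\varphi=0$. If $t>0$, then
$v:=b\varphi/(Nt)$ may be used in \eqref{hyp}, because $L\varphi\geq0$ outside
$B\subset S$. In both cases
\[
\int\varphi\dd\sigma
=\int_{D\setminus S}\varphi\dd\sigma+\int_S\varphi\dd\sigma
\geq-\frac{Nt}{b}\,C-Nt\,|\sigma|(S)=-At .
\]
Hence $q(0)\geq0$.

\smallskip
{\it Step 3: the Hahn--Banach theorem.}
By Step 1, $q<+\infty$. Admissible pairs can be added and multiplied by
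positive numbers, so $q$ is subadditive and positively homogeneous. By Step 2,
$0=q(0)\leq q(\xi)+q(-\xi)$, whence $q>-\infty$. Thus $q$ is a real-valued
sublinear functional on the vector space $C_c^\infty(D)$, and there is a linear
functional $P\leq q$ on this space.

If $\xi\leq0$, the pair $(0,0)$ is admissible for $\xi$, so $P(\xi)\leq0$.
Therefore $P$ is positive, and $P\in\Meas^+(D)$ by (F1). If
$0\leq\varphi\in C_c^\infty(D)$, the pair $(\varphi,0)$ is admissible for
$L\varphi$, so
\[
P(L\varphi)\leq q(L\varphi)\overset{\eqref{q}}{\leq}\int\varphi\dd\sigma .
\]
This says that $LP\leq\nu_M-\nu$, that is, $L(M-P)\geq\nu\geq0$. By (F1), the
distribution $M-P$ is a function $u\in\sbh_*(D)$, and $\nu_u\geq\nu$. Since
$M-u=P\geq0$ as a distribution, $u\leq M$ almost everywhere.
\end{proof}

This completes the proof of Theorem \ref{th1}.

\begin{remark}\label{rHB}
Obtaining minorants from the Hahn--Banach theorem is an old idea. It underlies
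Edwards' duality theorem \cite{Ed} and was developed for problems on zeros by
B.\,N.~Khabibullin; see \cite{KRK} and the references there. Step 2 is a smooth
counterpart of the comparison of Jensen potentials with the Green function in
\cite[\S\,2.2]{KK}. The simplification comes from the choice of the functional
\eqref{q}. The pole of a Jensen potential is replaced by a disc, and the
unknown is a distribution on all of $D$. As a result $q$ is finite, so no
topology, limit over subdomains, or regularization of $M$ is required.
Hypothesis \eqref{hyp} is also applied only to functions that are already
smooth.
\end{remark}

\subsection{Proof of the implication h3$\,\Rightarrow\,$h1 with the lifting
$M^\uparrow$}\label{hol}

By Theorem \ref{th1}, statement {\bf h3} provides $u\in\sbh_*(D)$ with
$\nu_u\geq n_{\sf Z}$ and $u\leq M$. We use $u$ as a weight.

\begin{lemma}\label{lL2}
If $D\subset\CC$ has non-polar boundary and $u\in\sbh_*(D)$, then there is
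$f\in\Hol_*(D)$ with
\begin{equation}\label{L2}
\int_D|f|^2e^{-2u}\dd\lambda\leq\pi .
\end{equation}
\end{lemma}

\begin{proof}
The measure $\nu_u$ has at most countably many atoms, so there is a disc
$B_1\Subset D$ with $m:=\nu_u(B_1)<1$. Let $a$ be its centre, take
$B\Subset B_1$, $\psi$ and $N$ from Lemma \ref{lpsi}, and let
$g:=g_D(\cdot,a)$. Then $e^{-2u}\in L^1(B)$. This is clear if $m=0$. If $m>0$,
then (F3) and Jensen's inequality give
\[
e^{-2u(z)}\leq{\rm const}\int_{B_1}|z-\zeta|^{-2m}\dd\nu_u(\zeta),
\qquad z\in B,
\]
and the right-hand side is integrable over $B$ since $2m<2$.

Let $\eta\in C_c^\infty(D)$ be complex-valued, and let $W$ be real and smooth
near $\supp\eta$. The formal adjoint of $\db$ for the measure $e^W\dd\lambda$
is $-Y$, where $Y\eta:=\partial_z\eta+\eta\,\partial_zW$, and
$\db Y-Y\db=\frac14\Delta W$. Integration by parts therefore gives
\[
\int|\db\eta|^2e^W\dd\lambda
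=\int|Y\eta|^2e^W\dd\lambda+\frac\pi2\int|\eta|^2e^W\,LW\dd\lambda .
\]
Apply this to $W:=(2u-2g)*\alpha_\delta+\psi$. Here $LW\geq\one_B$, because
$u-g$ is subharmonic. Letting $\delta\downarrow0$ and using (F2) and dominated
convergence, we obtain
\begin{equation}\label{apr}
\int_B|\eta|^2e^w\dd\lambda\leq\int_D|\db\eta|^2e^w\dd\lambda,
\qquad\text{where }w:=2u-2g+\psi .
\end{equation}

Choose $\chi\in C_c^\infty(B)$ equal to $1$ near $a$. Since $g$ is bounded on
$\supp\db\chi$, the integral $I:=\int|\db\chi|^2e^{-w}\dd\lambda$ is finite. By
the Cauchy--Schwarz inequality,
\[
\Bigl|\int\chi\,\db\eta\dd\lambda\Bigr|^2
=\Bigl|\int\eta\,\db\chi\dd\lambda\Bigr|^2
\overset{\eqref{apr}}{\leq}I\,\bigl\|e^{w/2}\db\eta\bigr\|_{L^2(D)}^2 .
\]
So $e^{w/2}\db\eta\mapsto\int\chi\,\db\eta\dd\lambda$ is a well-defined bounded
linear functional on a subspace of $L^2(D)$. It is given by integration against
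some $y\in L^2(D)$. Then the locally integrable function
$f:=\chi-ye^{w/2}$ satisfies $\int f\,\db\eta\dd\lambda=0$ for all $\eta$, and
is holomorphic by (F1).

If $f$ were identically zero, we would have $|y|^2=e^{-w}\geq c|z-a|^{-2}$
almost everywhere near $a$, with $c>0$, because $u$ and $\psi$ are bounded
above there. This contradicts $y\in L^2(D)$. Finally, $w\leq2u+N$, so
\[
|f|e^{-u}\leq|\chi|e^{-u}+e^{N/2}|y|\in L^2(D).
\]
Multiplying $f$ by a small positive constant gives \eqref{L2}.
\end{proof}

We check that this $f$ has the two properties required in Theorem \ref{th2}.
Suppose that a point $z_0$ occurs $k\geq1$ times in ${\sf Z}$. Then
$\nu_u(\{z_0\})\geq k$, so $u(z)\leq k\ln|z-z_0|+{\rm const}$ near $z_0$ by
(F3). By \eqref{L2}, the function $|f(z)|^2|z-z_0|^{-2k}$ is integrable near
$z_0$, which forces a zero of order at least $k$. Thus $f({\sf Z})=0$.

Next, the sub-mean inequality for $\ln|f|$ and the concavity of the logarithm
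give, for every $r$,
\[
2\ln|f|-2u^{*r}\leq\bigl(\ln(|f|^2e^{-2u})\bigr)^{*r}
\leq\ln\Bigl(\bigl(|f|^2e^{-2u}\bigr)^{*r}\Bigr)
\overset{\eqref{L2}}{\leq}2\ln\frac1r\qquad\text{on }D.
\]
Since $u^{*r}\leq M^{*r}$, we conclude that $\ln|f|\leq M^\uparrow$ on $D$.
Theorem \ref{th2} is proved. \qed

\begin{remark}\label{rL2}
Lemma \ref{lL2} is known in substance and is proved here for completeness. The
proof is H\"ormander's $L^2$ method \cite{H65} in its one-variable form (see
\cite[\S\,1.2]{Be}), with a logarithmic pole in the weight as in
Bombieri \cite{Bo}. Gallagher, Harz and Herbort \cite{GHH} use an auxiliary
weight that is bounded above and strictly plurisubharmonic on an open set in
the same way. The closest statement is that of Gallagher, Gupta and Vivas
\cite[Corollary 3.3]{GGV}, whose auxiliary weight is also built from the
exponential of a potential. Reading off the zeros and a pointwise bound from
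\eqref{L2} is standard as well; for $D=\CC$ compare Hou and Yang
\cite[Proposition 1.12]{HY}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{KK} B.\,N.~Khabibullin, F.\,B.~Khabibullin, On the distribution of
zero sets of holomorphic functions. III. Converse theorems,
{\it Funktsional. Anal. i Prilozhen.} {\bf 53}:2 (2019), 42--58. Statement
numbers refer to arXiv:1811.10393.

\bibitem{KR} B.\,N.~Khabibullin, A.\,P.~Rozit, On the distribution of zero sets
of holomorphic functions, {\it Funct. Anal. Appl.} {\bf 52}:1 (2018), 21--34.

\bibitem{Kh07} B.\,N.~Khabibullin, Zero sequences of holomorphic functions,
representation of meromorphic functions, and harmonic minorants,
{\it Sb. Math.} {\bf 198}:2 (2007), 261--298.

\bibitem{Kh03} B.\,N.~Khabibullin, Criteria for (sub-)harmonicity and
continuation of (sub-)harmonic functions, {\it Sibirsk. Mat. Zh.} {\bf 44}:4
(2003), 905--925.

\bibitem{KB} B.\,N.~Khabibullin, T.\,Yu.~Baiguskarov, The logarithm of the
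modulus of a holomorphic function as a minorant for a subharmonic function,
{\it Mat. Zametki} {\bf 99}:4 (2016), 588--602.

\bibitem{KM} B.\,N.~Khabibullin, E.\,B.~Menshikova, Affine balayage of measures
and distribution of Riesz measures of subharmonic functions, arXiv:2001.00814.

\bibitem{Rans} T.~Ransford, {\it Potential Theory in the Complex Plane},
Cambridge University Press, Cambridge, 1995.

\bibitem{H} L.~H\"ormander, {\it The Analysis of Linear Partial Differential
Operators I}, Springer, Berlin, 1983.

\bibitem{Ed} D.\,A.~Edwards, Choquet boundary theory for certain spaces of
lower semicontinuous functions, in {\it Function Algebras}, Scott--Foresman,
Chicago, 1966, 300--309.

\bibitem{KRK} B.\,N.~Khabibullin, A.\,P.~Rozit, E.\,B.~Khabibullina, Order
versions of the Hahn--Banach theorem and envelopes. II. Applications to
function theory, arXiv:1812.11058.

\bibitem{H65} L.~H\"ormander, $L^2$ estimates and existence theorems for the
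$\bar\partial$ operator, {\it Acta Math.} {\bf 113} (1965), 89--152.

\bibitem{Be} B.~Berndtsson, {\it $L^2$-methods for the
$\bar\partial$-equation}, lecture notes, 1995.

\bibitem{Bo} E.~Bombieri, Algebraic values of meromorphic maps,
{\it Invent. Math.} {\bf 10} (1970), 267--287.

\bibitem{GHH} A.-K.~Gallagher, T.~Harz, G.~Herbort, On the dimension of the
Bergman space for some unbounded domains, arXiv:1603.09099.

\bibitem{GGV} A.-K.~Gallagher, P.~Gupta, L.~Vivas, On the dimension of Bergman
spaces on $\mathbb P^1$, arXiv:2110.02324.

\bibitem{HY} S.~Hou, X.~Yang, Uniqueness sequences in the Bargmann--Fock space,
arXiv:2611.34659.

\end{thebibliography}
\end{document}
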